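\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MAX}{\text{\normalfont\texttt{MAX}}}
\newcommand{\AVG}{\text{\normalfont\texttt{AVG}}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pout}{P_{\mathrm{out}}}
\newcommand{\Pin}{P_{\mathrm{in}}}

\begin{document}
\allowdisplaybreaks

\title{\bf The Distortion of Shortlisting in Metric Social Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
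\maketitle

\begin{abstract}
We study metric social choice in two steps. The rankings of the agents are first used to narrow the field to $k$ nominees. Costs are then evaluated for these nominees only, and the cheapest one wins. We show that the optimal distortion of such mechanisms for the average cost is $2+\widetilde\Theta(1/\sqrt{k})$. In particular, every election has a shortlist of constant size that contains a $(2+\eps)$-approximately optimal alternative in \emph{every} metric consistent with the rankings. The value $2$ was once conjectured to be the optimal distortion of randomized voting rules, which are now known to be unable to beat $2.1126$. Our result shows that $2$ is the correct limit for shortlists. It also follows that a constant \emph{total} number of distance queries suffices for expected distortion $2+\eps$, whereas going below $2$ takes a number of queries logarithmic in the number of alternatives. For the three other standard objectives of distributed voting, the limit is $3$. The main tool is a strengthening of the theorem that elections have small approximately dominating sets.
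\end{abstract}

\section{Introduction}\label{sec:intro}

Collective decisions are rarely made in one step. A hiring committee ranks many applicants and interviews a few. A city polls its residents about many sites for a facility and commissions a study of a handful. Comparing options is easy and measuring their costs is expensive, so rankings are used to discard almost everything before any measurement takes place.

The loss caused by limited information is quantified by the \emph{distortion}~\citep{PR06}. In the metric model of \citet{ABEPS18}, the agents and the alternatives are points of an unknown metric space, and each agent ranks the alternatives by distance. The distortion of a mechanism is the worst-case ratio between the cost of its choice and the optimal cost. When only rankings are available, the best deterministic rule has distortion $3$~\citep{GHS20}. \citet{GKM17} conjectured that randomization brings this down to $2$. The conjecture is false~\citep{CR22,PS21}, and the optimum for randomized rules is now known to lie between $2.1126$ and $2.1248$~\citep{CR22,CFHRWY26}.

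\citet{AFV22} studied the metric distortion of a two-step process in which each district of agents elects a representative alternative, and the winner is decided from the representatives. For the average cost, this process has distortion $3$ if the districts know all their distances, and between $7$ and $11$ if they know only rankings. These bounds combine several losses: the districts act in isolation, cardinal information is missing, and the decision passes through a small pool of alternatives. They leave open a question that concerns any process with a nomination stage. \emph{How much is necessarily lost when a small pool is formed from rankings alone, if the members of the pool can afterwards be evaluated?}

In this paper we answer this question. We let the first step see all the rankings, and we require the pool to have a size that does not depend on the number of agents, alternatives or districts. The answer is a factor of exactly $2$.

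\subsection{Our Contributions}

A \emph{$k$-shortlist mechanism} selects at most $k$ nominees from the rankings. Every district then reports its cost for each nominee, and the best nominee wins. We consider the four objectives $F\circ G$ of \citet{AFV22}, where $G\in\{\AVG,\MAX\}$ is applied within the districts and $F\in\{\AVG,\MAX\}$ across them. With a single district, $\AVG\circ\AVG$ is the usual social cost. Our main result is that, for this objective, the optimal distortion of deterministic $k$-shortlist mechanisms lies between
\[
2+\Omega\!\left(\frac{1}{\sqrt k}\right)\qquad\text{and}\qquad 2+O\!\left(\frac{\log^3 k}{\sqrt k}\right).
\]
This determines the limit exactly, and the rate of convergence up to a polylogarithmic factor. Table~\ref{table:results} summarizes our bounds.

\begin{table}[htb]
\centering
\small
\begin{tabular}{llcc}
\toprule
Objective & Mechanism & Lower bound & Upper bound\\
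\midrule
$\AVG\circ\AVG$ & Rankings only, deterministic & $3^*$ & $3^*$\\
 & Rankings only, randomized & $2.1126^*$ & $2.1248^*$\\
 & Shortlist of size $k$, deterministic & $2+\Omega(k^{-1/2})$ & $2+\widetilde O(k^{-1/2})$\\
 & $k$ queries per agent, deterministic & $2$ & $2+\widetilde O(k^{-1/2})$\\
 & $q$ queries in total, randomized & $2$ & $2+\widetilde O(q^{-1/4})$\\
\midrule
The other three & Shortlist of size $k$, deterministic & $3$ & $3+O(1/k)$\\
\bottomrule
\end{tabular}
\caption{Worst-case distortion in general metric spaces, over any number of agents and alternatives. Entries marked with (*) are from the earlier work cited in the introduction.}
\label{table:results}
\end{table}

The upper bound is the main contribution, and it cannot be obtained from a randomized voting rule. A lottery with distortion $\rho$ and small support does give a shortlist with distortion $\rho$, and in this way the work of \citet{JP26} gives $5/2+O(k^{-1/3})$. However, no lottery can guarantee less than $2.1126$. For a large enough constant $k$, our deterministic mechanism is therefore better than every randomized ordinal rule.

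The result also shows how little cardinal information is needed to reach the value conjectured by \citet{GKM17}. A randomized mechanism that asks for $\widetilde O(\eps^{-4})$ distances \emph{in total} has distortion $2+\eps$. Conversely, with $m$ alternatives, no mechanism that asks for $o(\log m)$ distances beats $2$ by a constant.

Our proof reduces the metric problem to a statement about rankings. Given a shortlist and an excluded alternative $o$, define the \emph{backing} of an agent to be the size of the largest coalition that contains her and agrees on some nominee over $o$. We prove that there is always a shortlist of size $\widetilde O(\eps^{-2})$ for which the \emph{average} backing is at least a $1/2-\eps$ fraction of the electorate, against every $o$. \citet{CRW26a} proved the corresponding statement for the \emph{maximum} backing, with size $O(\eps^{-2})$. That is not enough here, since even a Condorcet winner can have distortion $3$.

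\subsection{Related Work}

The distortion of distributed voting was introduced by \citet{FMV20}, and studied for metric preferences by \citet{FV21} and \citet{AFV22}. Some of the remaining gaps were closed by \citet{V23} on the line and by \citet{AKNPS25} in general metrics. In all these papers a district sends a single alternative and is not consulted again, so their lower bounds do not apply to shortlist mechanisms. Primaries are another two-step process whose distortion has been analyzed~\citep{BLSS19}; there, both steps are ordinal.

For randomized ordinal rules, the bound of $3$~\citep{AP17} was first improved by \citet{CRWW24}. Further improvements, including those of \citet{F26} and \citet{S26}, led to the bound of \citet{CFHRWY26}. \citet{CGRW26} showed that a lottery with constant support can beat $3$, \citet{JP26} gave the quantitative bound quoted above, and \citet{SS26} showed that two alternatives suffice to beat $3$ by a tiny constant. These papers evaluate a list by a fixed average of its members' costs. In multiwinner voting, each agent may instead use a different member~\citep{CSV22,Ban24}. We evaluate a list by its best single member, and we are not aware of earlier work that determines the metric distortion under this measure. Value queries were introduced for the utilitarian model by \citet{ABFV21}. Other forms of limited cardinal information in the metric model are studied by \citet{AAZ19} and \citet{AFJV24}.

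Technically, the closest work is on approximately dominating sets. Their existence was shown by \citet{CRW26a} and independently by \citet{BCT25}, and the matching lower bound on their size is due to \citet{CRW26b}. From \citet{CRW26a} we take the plan of sampling from the equilibrium of a game and controlling the sampling error one ranking at a time. One of the two terms in our game comes from stable lotteries~\citep{CJMW20}, in the form with an activation function introduced by \citet{CLRVW25}. The notion of backing, the other term of the game, and the variance-sensitive analysis that gives the nearly optimal size are new.

\section{Preliminaries}\label{sec:prelim}

An instance consists of a set $N$ of $n$ agents, a set $A$ of $m$ alternatives, a partition $D$ of the agents into districts, and a metric $\delta$ on $N\cup A$. District $d$ has agent set $N_d$ of size $n_d$. As usual, distinct agents or alternatives may occupy the same point. Each agent $i$ reports a strict ranking $\succ_i$ of $A$ that is \emph{consistent} with $\delta$, meaning that $a\succ_i b$ implies $\delta(i,a)\le\delta(i,b)$. We write $a\succeq_i b$ if $a\succ_i b$ or $a=b$, and we write $z_+=\max\{z,0\}$.

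\subsection{Objectives}

For $F,G\in\{\AVG,\MAX\}$, the value $(F\circ G)(j)$ of an alternative $j$ is obtained by applying $G$ to the distances $(\delta(i,j))_{i\in N_d}$ in each district, and then applying $F$ to the results. Give every agent $i\in N_d$ the weight $\mu(i)=1/(|D|\,n_d)$. Then $\mu$ is a probability distribution on $N$, and we write $\E_i$ for the expectation over $i\sim\mu$. Our main objective is
\[
\cost(j):=(\AVG\circ\AVG)(j)=\E_i\,\delta(i,j).
\]
Our upper bounds for this objective hold for every distribution $\mu$, so they also cover the unweighted social cost. For alternatives $a,b$, let
\[
V(a,b)=\{i\in N: a\succ_i b\}\qquad\text{and}\qquad s(a,b)=\mu(V(a,b)).
\]
Thus $s(a,b)+s(b,a)=1$ for $a\ne b$, and $V(a,a)=\emptyset$.

\subsection{Distortion of shortlist mechanisms}

A \emph{$k$-shortlist mechanism} for an objective $F\circ G$ has two steps.
\begin{itemize}
\item Step 1: Using only the rankings and the districts, it selects a nonempty set $W\subseteq A$ of at most $k$ nominees.
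\item Step 2: Every district reports its $G$-value for each nominee, and a nominee that minimizes $F\circ G$ wins.
\end{itemize}
The mechanism has \emph{distortion at most $\rho$} if, in every instance,
\[
\min_{j\in W}\,(F\circ G)(j)\le\rho\cdot\min_{j\in A}\,(F\circ G)(j).
\]
Note that $W$ must work for all metrics that are consistent with the rankings. For randomized mechanisms we take the expectation of the left-hand side, with the instance fixed before the random choices are made. Unless stated otherwise, mechanisms are deterministic and the objective is $\AVG\circ\AVG$.

\section{An Upper Bound for General Metric Spaces}\label{sec:upper}

For a set $W\subseteq A$, an alternative $o\notin W$ and an agent $i$, define the \emph{backing} of $i$ and the \emph{average backing} by
\[
c_i(W,o)=\max\{s(j,o): j\in W,\ j\succ_i o\}
\qquad\text{and}\qquad
\Psi(W,o)=\E_i\,c_i(W,o).
\]
Here and below, the maximum of an empty set is $0$. Adding nominees can only increase the backing. Our mechanism makes the average backing as large as possible against the worst excluded alternative. For $k=1$, it is the classical maximin rule.

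\begin{tcolorbox}[title={\sc $k$-Max-Backing},colback=white]
\begin{enumerate}[left=-1pt]
\item If $m\le k$, nominate every alternative. Otherwise, nominate a set $W$ of size $k$ that maximizes $\min_{o\notin W}\Psi(W,o)$.
\item Output a nominee of minimum cost.
\end{enumerate}
\end{tcolorbox}

The next lemma is the only place where the analysis of this mechanism uses the metric.

\begin{lemma}\label{lem:reduction}
Let $W\subseteq A$, and let $o\notin W$ be an optimal alternative with $\Psi(W,o)>0$. Then
\[
\min_{j\in W}\cost(j)\le\left(1+\frac{1}{2\Psi(W,o)}\right)\cost(o).
\]
\end{lemma}

\begin{proof}
Let $g=\min_{j\in W}\cost(j)-\cost(o)\ge0$. Consider an agent $i$ and a nominee $j\succ_i o$, and write $s=s(j,o)$. We start with two standard estimates~\citep{ABEPS18}. First, $\delta(j,o)\le\delta(i,j)+\delta(i,o)\le2\delta(i,o)$. Second, the agents in $V(j,o)$ are at least as close to $j$ as to $o$, and every other agent is farther from $j$ than from $o$ by at most $\delta(j,o)$. Hence,
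\[
g\le\cost(j)-\cost(o)\le(1-s)\,\delta(j,o)\le2(1-s)\,\delta(i,o).
\]
Multiplying by $2s$ and using $4s(1-s)\le1$, we get $2sg\le\delta(i,o)$. Taking the best $j$ for agent $i$ gives
\[
2\,c_i(W,o)\cdot g\le\delta(i,o).
\]
This also holds if $i$ prefers no nominee to $o$, since then $c_i(W,o)=0$. Averaging over $i$ yields $2\Psi(W,o)\,g\le\cost(o)$.
\end{proof}

Our main technical result is the following theorem, which we prove in Section~\ref{sec:backing}.

\begin{theorem}\label{thm:backing}
For every $\eps\in(0,1/2]$, every profile of rankings and every distribution $\mu$, there is a set $W\subseteq A$ of size $O(\eps^{-2}\log^6(1/\eps))$ such that $\Psi(W,o)\ge\frac12-3\eps$ for all $o\notin W$.
\end{theorem}

\begin{corollary}\label{cor:main}
For all sufficiently large $k$, the distortion of {\sc $k$-Max-Backing} is $2+O(\log^3k/\sqrt k)$.
\end{corollary}

\begin{proof}
For a suitable $\eps=O(\log^3k/\sqrt k)$, the set in Theorem~\ref{thm:backing} has size at most $k$. By monotonicity, the set $W$ chosen by the mechanism also satisfies $\Psi(W,o)\ge\frac12-3\eps$ for all $o\notin W$. If $W$ contains an optimal alternative, there is nothing to prove. Otherwise, Lemma~\ref{lem:reduction} bounds the ratio by $1+1/(1-6\eps)=2+O(\eps)$.
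\end{proof}

\section{Shortlists with Large Backing}\label{sec:backing}

We first describe the idea behind Theorem~\ref{thm:backing}. Fix an excluded alternative $o$, and suppose that the strongest nominee is preferred to $o$ by a coalition $U$ of weight $\sigma=\frac12+\eta$. The agents in $U$ have backing $\sigma$. If all other agents had backing at least $1-\sigma$, then the average would be at least
\[
\sigma^2+(1-\sigma)^2=\tfrac12+2\eta^2.
\]
So we want a list with the following property: if no nominee beats $o$ with more than $\sigma$, then almost every agent prefers to $o$ some nominee that $o$ does not beat with more than about $\sigma$. The two sides of this implication describe the same relation in opposite directions, which allows us to obtain it from a skew-symmetric game.

We need one such list for each of about $1/\eps$ values of $\eta$, and sampling $\eps^{-2}$ nominees for each would be too many. We save by observing that the sampling error is small when the coalitions that beat $o$ are all close to $U$. When they are not, some of them contain many agents outside $U$, and these agents have more backing than we need. This surplus pays for a larger error $\gamma$.

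We may assume that $\eps$ is a power of two, and we set
\[
L=2\log_2(1/\eps)+20.
\]
An \emph{item} is a pair $(b,U)$ where $b\in A$ and $U=V(a,b)$ for some $a\in A$. Let $X$ be the set of all items. The following lemma provides the list for one choice of $\eta$ and $\gamma$.

\begin{lemma}\label{lem:level}
Let $\eta\in[\eps,1/2]$, $\gamma\in[\eps,1]$ and $\sigma=\frac12+\eta$. There is a nonempty set $W_{\eta,\gamma}\subseteq A$ of size $O(L^5/(\eta\gamma))$ with the following property. Suppose that $(o,U)$ is an item with $o\notin W_{\eta,\gamma}$ and $\mu(U)\le\sigma$, and that
\begin{enumerate}[label=(\alph*)]
\item every $j\in W_{\eta,\gamma}$ satisfies $s(j,o)\le\sigma$, and
\item every $j\in W_{\eta,\gamma}$ with $s(j,o)\ge\frac12$ satisfies $\eta\cdot\big(\mu(V(j,o)\setminus U)+\eta\big)\le2\gamma$.
\end{enumerate}
Then $\E_i\big(1-\sigma-c_i(W_{\eta,\gamma},o)\big)_+\le\gamma$.
\end{lemma}

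We show first that the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:backing}]
Let $W$ be the union of the sets $W_{\eta,\gamma}$ over all
\[
\eta\in\{\eps,2\eps,3\eps,\dots,1/2\}\qquad\text{and}\qquad\gamma\in\{\eps,2\eps,4\eps,\dots,1\}.
\]
Since $\sum_\eta1/\eta=O(L/\eps)$ and $\sum_\gamma1/\gamma\le2/\eps$, we have $|W|=O(L^6/\eps^2)$.

Fix $o\notin W$ and write $c_i=c_i(W,o)$. Let $j^*\in W$ maximize $s(j,o)$, and set $\sigma^*=s(j^*,o)$ and $U=V(j^*,o)$. Let $\eta$ be the smallest value in its grid such that $\sigma^*\le\sigma:=\frac12+\eta$. Define
\[
\alpha^*=\max\big\{\mu(V(j,o)\setminus U): j\in W,\ s(j,o)\ge\tfrac12\big\},
\]
and let $\gamma$ be the largest value in its grid such that $\gamma\le\eps+\eta(\alpha^*+\eta)$. The right-hand side is less than $2$, so the maximality of $\gamma$ gives $\eta(\alpha^*+\eta)\le2\gamma$. Thus the item $(o,U)$ satisfies all the conditions of Lemma~\ref{lem:level} for this $\eta$ and $\gamma$. As $W_{\eta,\gamma}\subseteq W$, we obtain
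\begin{equation}\label{eq:loss}
\E_i(1-\sigma-c_i)_+\le\gamma\le\eps+\eta\alpha^*+\eta^2.
\end{equation}

Next, we bound the surplus over $1-\sigma$. The agents in $U$ have backing $\sigma^*$. By the definition of $\alpha^*$, a set of agents of weight $\alpha^*$ outside $U$ has backing at least $\frac12=(1-\sigma)+\eta$. Therefore,
\begin{equation}\label{eq:gain}
\E_i\big(c_i-(1-\sigma)\big)_+\ge\sigma^*(\sigma^*+\sigma-1)_++\eta\alpha^*\ge\eta+2\eta^2-2\eps+\eta\alpha^*.
\end{equation}
To verify the last inequality, we consider two cases. If $\eta>\eps$, then $\sigma^*>\sigma-\eps$ by the minimality of $\eta$, and so
\[
\sigma^*(\sigma^*+\sigma-1)_+\ge\left(\tfrac12+\eta-\eps\right)(2\eta-\eps)\ge\eta+2\eta^2-\tfrac{\eps}{2}-3\eta\eps\ge\eta+2\eta^2-2\eps.
\]
If $\eta=\eps$, then $\eta+2\eta^2-2\eps=2\eps^2-\eps\le0$. Combining \eqref{eq:loss} and \eqref{eq:gain}, we conclude that
\[
\Psi(W,o)\ge\left(\tfrac12-\eta\right)+\left(\eta+2\eta^2-2\eps+\eta\alpha^*\right)-\left(\eps+\eta\alpha^*+\eta^2\right)\ge\tfrac12-3\eps.\qedhere
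\]
\end{proof}

The rest of this section proves Lemma~\ref{lem:level}. Fix $\eta$, $\gamma$ and $\sigma$ as in its statement, and let
\[
\tau=\frac{\gamma}{2^{12}L},\qquad T=\left\lceil\frac{2^{14}L^2}{\eta}\right\rceil,\qquad\mathcal R=\{2^{-1},2^{-2},\dots,2^{-L}\}.
\]
Since $L\le2^8/\eps$, we have $\tau\ge2^{-20}\eps^2=2^{-L}$.

\subsection{Measuring large majorities with few agents}

We need a proxy for $(s(a,b)-\sigma)_+$ that depends on the opinions of few agents at a time. Let $a\in A$, let $(b,U)$ be an item, and write $V=V(a,b)$. For a scale $\Delta\in\mathcal R$, let $t=T/\Delta$. Draw a tuple $\mathbf u=(u_1,\dots,u_t,u'_1,\dots,u'_t)$ of $2t$ independent agents from $\mu$, and define
\[
Z_\Delta(a;b,U)=\mu(U)-\sigma+\frac1t\sum_{r=1}^t\Big(\one[u_r\in V\setminus U]-\one[u'_r\in U\setminus V]\Big).
\]
This is an unbiased estimator of $s(a,b)-\sigma$, and its variance is small when $V$ is close to $U$. Our proxy is
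\[
P(a;b,U)=\sum_{\Delta\in\mathcal R}\Delta\cdot\Pr_{\mathbf u}\big[Z_\Delta(a;b,U)\ge\Delta\big].
\]

\begin{lemma}\label{lem:proxy}
Let $a\in A$ and let $(b,U)$ be an item.
\begin{enumerate}[label=(\roman*)]
\item We have $(s(a,b)-\sigma)_+\le16P(a;b,U)+2\tau$.
\item If $s(a,b)<\frac12$, then $P(a;b,U)\le\tau$.
\item If $\frac12\le s(a,b)\le\sigma$ and $\mu(U)\le\sigma$, then $P(a;b,U)\le\frac{2L}{T}\big(\mu(V(a,b)\setminus U)+\eta\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\mu(V\setminus U)$, $\beta=\mu(U\setminus V)$, $Z_\Delta=Z_\Delta(a;b,U)$, and $z=s(a,b)-\sigma=\E Z_\Delta$.

(i) We may assume that $z>2\tau\ge2^{1-L}$. Since $z\le\frac12$, some $\Delta\in\mathcal R$ satisfies $2\Delta\le z<4\Delta$. The two counts in $Z_\Delta$ are independent binomial variables with means $t\alpha$ and $t\beta$. A median of a binomial variable lies between the floor and the ceiling of its mean~\citep{KB80}. Hence, with probability at least $1/4$, the first count is at least $t\alpha-1$ and the second is at most $t\beta+1$. In this event, $Z_\Delta\ge z-2\Delta/T\ge\Delta$. So $P(a;b,U)\ge\Delta/4\ge z/16$.

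(ii) Here $z<-\eta$. Up to a constant, $Z_\Delta$ is a sum of $2t$ independent terms, each in an interval of length $1/t$. By Hoeffding's inequality and $(\Delta+\eta)^2\ge4\Delta\eta$,
\[
\Pr[Z_\Delta\ge\Delta]\le e^{-t(\Delta+\eta)^2}\le e^{-4T\eta}\le2^{-L}\le\tau.
\]
The claim follows because the scales sum to less than $1$.

(iii) We have $\beta=\alpha+\mu(U)-s(a,b)\le\alpha+\eta$, so the variance of $Z_\Delta$ is at most $(\alpha+\beta)/t\le2(\alpha+\eta)\Delta/T$. Since $z\le0$, Chebyshev's inequality gives $\Delta\cdot\Pr[Z_\Delta\ge\Delta]\le2(\alpha+\eta)/T$. We conclude by summing over the $L$ scales.
\end{proof}

\subsection{A game between items}

Let $p$ be a probability distribution over $X$, and let $y=(o,U)$ be an item. Define
\[
\Pout(p,y)=\E_{(j,U')\sim p}\,P(o;j,U')\qquad\text{and}\qquad\Pin(p,y)=\E_{(j,U')\sim p}\,P(j;o,U).
\]
These measure how strongly $y$ beats $p$, and how strongly $p$ beats $y$. For an agent $i$, let
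\[
h_i(p,o)=\Pr_{(j,U')\sim p}[\,j\succeq_i o\,],\qquad\text{and let}\qquad\Gamma(p,o)=\E_i\,\frac{\tau}{\tau+h_i(p,o)}.
\]
Thus $\Gamma(p,o)$ is small when few agents rank $o$ near the top of $p$.

\begin{lemma}\label{lem:game}
There is a distribution $p$ over $X$ such that every item $y=(o,U)$ satisfies
\[
\Phi(p,y):=L\cdot\big(\Pout(p,y)-\Pin(p,y)\big)+\Gamma(p,o)\le L\tau.
\]
\end{lemma}

\begin{proof}
The functions $\Pout$, $\Pin$ and $h_i$ are linear in $p$, and $x\mapsto\tau/(\tau+x)$ is convex. So $\Phi(p,y)$ is continuous and convex in $p$, and the minimax theorem gives
\[
\min_p\max_y\Phi(p,y)=\max_q\min_p\E_{y\sim q}\Phi(p,y)\le\max_q\E_{y\sim q}\Phi(q,y),
\]
where $q$ ranges over distributions on $X$. Fix $q$. By symmetry, $\E_{y\sim q}\Pout(q,y)=\E_{y\sim q}\Pin(q,y)$.

For the remaining term, fix an agent $i$. Assign to each alternative a subinterval of $[0,1]$ whose length is its probability under $q$, placing the intervals from left to right in decreasing order of $i$'s preference. Then $h_i(q,o)$ is the right endpoint of the interval of $o$. Since $\tau/(\tau+x)$ is decreasing in $x$,
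\[
\E_{(o,U)\sim q}\,\frac{\tau}{\tau+h_i(q,o)}\le\int_0^1\frac{\tau\,dx}{\tau+x}=\tau\ln\left(1+\frac1\tau\right)\le\tau\ln(1+2^L)\le\frac34L\tau.
\]
Averaging over $i$ completes the proof.
\end{proof}

\subsection{Sampling from the equilibrium}

We now replace $p$ by a small sample, in a way that works for all items at once. We use a standard relative deviation bound of Vapnik--Chervonenkis type, in the offset form of \citet{LRS15}, and include its short proof.

\begin{lemma}\label{lem:vc}
Let $\hat p$ be the empirical distribution of $K$ independent draws from $p$. Let $\mathcal H$ be a family of subsets of $X$ that contains $\emptyset$ and has at most $\Pi$ distinct intersections with any set of at most $2K$ items. Let $Y$ be either
\[
\max_{S\in\mathcal H}\big(\hat p(S)-3p(S)\big)\qquad\text{or}\qquad\max_{S\in\mathcal H}\big(p(S)-3\hat p(S)\big).
\]
Then $Y\ge0$ and $\E\,e^{KY/2}\le\Pi$. In particular, $\E Y\le2(\ln\Pi)/K$ and $\Pr[Y>\tau]\le\Pi e^{-K\tau/2}$.
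\end{lemma}

\begin{proof}
Write $p(S)$ as the expected empirical measure of $S$ in a second, independent sample. In both cases, Jensen's inequality gives
\[
\E\,e^{KY/2}\le\E\max_{S\in\mathcal H}\prod_{r=1}^K\exp\left(\frac{\one[x_r\in S]-3\cdot\one[x'_r\in S]}{2}\right),
\]
where $x_1,x_1',\dots,x_K,x_K'$ are independent draws from $p$. Swapping each pair $(x_r,x'_r)$ independently with probability $1/2$ does not change their joint distribution. Condition on the $2K$ points before the swaps, and fix $S$. The expectation of the $r$-th factor is $1$ if neither point is in $S$, it is $e^{-1}$ if both are, and it is $(e^{1/2}+e^{-3/2})/2<1$ otherwise. So each product has expectation at most $1$. The maximum is at most the sum of at most $\Pi$ such products. The last two claims follow from the inequalities of Jensen and Markov.
\end{proof}

Choose an integer $K$ with
\begin{equation}\label{eq:K}
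K\ge\frac{16LT\ln(12K)}{\tau}.
\end{equation}
Since $\ln(LT/\tau)=O(L)$, we can take $K=O(L^2T/\tau)=O(L^5/(\eta\gamma))$.

\begin{lemma}\label{lem:sample}
Let $\hat p$ be the empirical distribution of $K$ independent draws from $p$. With probability at least $1/4$, all of the following hold.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item $\Pout(\hat p,y)\le3\Pout(p,y)+\tau$ for every item $y$.
\item $\Pin(p,y)\le3\Pin(\hat p,y)+\tau$ for every item $y$.
\item Outside a set of agents of weight at most $\tau$, every agent $i$ satisfies $h_i(p,o)\le3h_i(\hat p,o)+\tau$ for all $o\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each property fails with probability at most $1/4$.

For (S2), fix a scale $\Delta$ and a tuple $\mathbf u$ of $2t$ agents, where $t=T/\Delta$. For an item $y=(o,U)$, let
\[
S_y=\{(j,U')\in X: Z_\Delta(j;o,U)\ge\Delta\}.
\]
Consider any set of at most $2K$ items. Its intersection with $S_y$ is determined by the following data.
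\begin{itemize}
\item For each agent $u$ of $\mathbf u$, which of these items satisfy $j\succ_u o$. They form a prefix of the ranking of $u$, so there are at most $2K+1$ possibilities per agent.
\item For each agent $u$ of $\mathbf u$, whether $u\in U$.
\item Which values of the sum in the definition of $Z_\Delta$ lead to $Z_\Delta\ge\Delta$. The sum is an integer in $[-t,t]$ and the condition is a threshold on it, so there are at most $2t+2$ possibilities.
\end{itemize}
Thus the family $\{S_y:y\in X\}\cup\{\emptyset\}$ satisfies the assumption of Lemma~\ref{lem:vc} with
\[
\Pi=(4K+2)^{2t}(2t+2)+1\le(12K)^{2t}.
\]
Let $Y_{\Delta,\mathbf u}\ge0$ be the maximum of $p(S)-3\hat p(S)$ over this family. Its expectation over the $K$ draws is at most $4t\ln(12K)/K$. By the definition of $P$, we have $\Pin(p,y)=\sum_\Delta\Delta\cdot\E_{\mathbf u}\,p(S_y)$, and the same holds for $\hat p$. Hence,
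\[
\max_y\big(\Pin(p,y)-3\Pin(\hat p,y)\big)\le\sum_{\Delta\in\mathcal R}\Delta\cdot\E_{\mathbf u}Y_{\Delta,\mathbf u}.
\]
The right-hand side is nonnegative. As $\Delta t=T$, its expectation is at most $4LT\ln(12K)/K$, which is at most $\tau/4$ by \eqref{eq:K}. Markov's inequality gives the claim.

For (S1), we repeat the argument with the sets $S_y=\{(j,U')\in X:Z_\Delta(o;j,U')\ge\Delta\}$ and the deviations $\hat p(S)-3p(S)$. The intersection of $S_y$ with a fixed set of items is now determined by which of them satisfy $o\succ_u j$, for each agent $u$ of $\mathbf u$. So the same bound on $\Pi$ applies.

For (S3), fix an agent $i$, and apply Lemma~\ref{lem:vc} to the sets $\{(j,U'):j\succeq_i o\}$ for $o\in A$, together with $\emptyset$. These sets are nested, so we can take $\Pi=2K+1$. By \eqref{eq:K}, agent $i$ violates the inequality with probability at most
\[
(2K+1)\,e^{-K\tau/2}\le(2K+1)(12K)^{-8LT}\le2^{-L-2}\le\tau/4.
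\]
The expected weight of the violating agents is thus at most $\tau/4$, and Markov's inequality gives the claim.
\end{proof}

We are now ready to construct the list.

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Take $p$ from Lemma~\ref{lem:game}, and fix a sample of $K$ items whose empirical distribution $\hat p$ satisfies (S1)--(S3). Let $W_{\eta,\gamma}$ be the set of alternatives that appear as first coordinates in the sample. It has size at most $K=O(L^5/(\eta\gamma))$.

Let $y=(o,U)$ satisfy the conditions of the lemma. We claim that $P(j;o,U)\le\tau$ for every $j\in W_{\eta,\gamma}$. If $s(j,o)<\frac12$, this is Lemma~\ref{lem:proxy}(ii). Otherwise, condition (a) allows us to apply Lemma~\ref{lem:proxy}(iii), and condition (b) gives
\[
P(j;o,U)\le\frac{2L}{T}\cdot\frac{2\gamma}{\eta}=\frac{2^{14}L^2\tau}{T\eta}\le\tau.
\]
Hence $\Pin(\hat p,y)\le\tau$, and so $\Pin(p,y)\le4\tau$ by (S2). Lemma~\ref{lem:game} now gives $L\cdot\Pout(p,y)+\Gamma(p,o)\le5L\tau$. Both terms are nonnegative, so
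\begin{equation}\label{eq:both}
\Pout(p,y)\le5\tau\qquad\text{and}\qquad\Gamma(p,o)\le5L\tau.
\end{equation}
By (S1), we have $\Pout(\hat p,y)\le16\tau$. Lemma~\ref{lem:proxy}(i) then yields
\begin{equation}\label{eq:excess}
\E_{(j,U')\sim\hat p}\,(s(o,j)-\sigma)_+\le258\tau.
\end{equation}

Let $\ell_i=(1-\sigma-c_i(W_{\eta,\gamma},o))_+$, and note that $\ell_i\le\frac12$. Consider a sampled item $(j,U')$ with $j\succeq_i o$. Since $o\notin W_{\eta,\gamma}$, we have $j\succ_i o$. So $c_i(W_{\eta,\gamma},o)\ge s(j,o)=1-s(o,j)$, which means that $\ell_i\le(s(o,j)-\sigma)_+$. These items have total probability $h_i(\hat p,o)$ under $\hat p$, and therefore \eqref{eq:excess} implies that $\ell_i\cdot h_i(\hat p,o)\le258\tau$. For every agent $i$ outside the exceptional set of (S3), it follows that
\[
\ell_i\cdot\big(\tau+h_i(p,o)\big)\le\ell_i\cdot\big(2\tau+3h_i(\hat p,o)\big)\le775\tau.
\]
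The exceptional agents contribute at most $\tau/2$ to $\E_i\ell_i$. Using \eqref{eq:both}, we conclude that
\[
\E_i\,\ell_i\le775\,\Gamma(p,o)+\frac\tau2\le3875L\tau+\frac\tau2\le2^{12}L\tau=\gamma.\qedhere
\]
\end{proof}

\begin{remark}
For constant $k$, {\sc $k$-Max-Backing} runs in polynomial time by enumeration. The proof also finds a set as in Theorem~\ref{thm:backing} in expected time polynomial in $n$, $m$ and $1/\eps$. There are at most $m^2$ items, and $P$ can be computed from binomial distributions with polynomially many trials. The convex program in Lemma~\ref{lem:game} has value at most $\frac34L\tau$, so it suffices to solve it approximately. Finally, (S1)--(S3) can be checked directly, and we resample until they hold.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

We first show that the rate in Corollary~\ref{cor:main} is optimal up to the logarithmic factor. A set $W$ is \emph{$(\frac12-\eps)$-dominating} if for every $o\notin W$ some $j\in W$ satisfies $s(j,o)\ge\frac12-\eps$. We use the following result, in which all agents have equal weight.

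\begin{theorem}[\citealp{CRW26b}]\label{thm:pessimal}
There is a constant $c_0>0$ such that, for every sufficiently small $\eps>0$, there is a profile in which every $(\frac12-\eps)$-dominating set has size at least $c_0/\eps^2$.
\end{theorem}

We combine it with the $(1,3)$-metrics used by \citet{CR22}.

\begin{theorem}\label{thm:lower-rate}
There is a constant $c>0$ such that, for every $k$, every deterministic $k$-shortlist mechanism has distortion at least $2+c/\sqrt k$.
\end{theorem}

\begin{proof}
Let $\eps=c/(2\sqrt k)$, where $c$ is small enough that Theorem~\ref{thm:pessimal} applies and $c_0/\eps^2>k$. Place the agents of the resulting profile in one district, and let $W$ be the shortlist of the mechanism. Since $W$ is not $(\frac12-\eps)$-dominating, some $o\notin W$ satisfies $s(o,j)>\frac12+\eps$ for all $j\in W$. Consider the following distances.
\begin{itemize}
\item Agent $i$ is at distance $1$ from every alternative $j\succeq_i o$, and at distance $3$ from all other alternatives.
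\item Any two agents are at distance $2$, and so are any two alternatives.
\end{itemize}
Every triangle has a side of length $2$, and its other two sides either both have length $2$ or have lengths in $\{1,3\}$. So this is a metric, and it is consistent with the rankings. We have $\cost(o)=1$, whereas $\cost(j)=1+2s(o,j)>2+2\eps$ for every $j\in W$.
\end{proof}

The barrier at $2$ persists if we allow randomization, adaptive queries, or shortlists containing any vanishing fraction of the alternatives. A \emph{value query} reveals the distance $\delta(i,j)$ between an agent and an alternative of the mechanism's choice.

\begin{theorem}\label{thm:lower-two}
For every even $n$ and every $m$, the following bounds hold for randomized mechanisms, even when the metric is a line.
\begin{enumerate}[label=(\roman*)]
\item Every $k$-shortlist mechanism has distortion at least $2-k/m$ for $\AVG\circ\AVG$, and at least $3-2k/m$ for each of the other three objectives.
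\item Every mechanism that sees the rankings and makes at most $q$ adaptive value queries in total has distortion at least $2-2^q/m$ for $\AVG\circ\AVG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A=\{1,\dots,m\}$. Half of the agents report $1\succ2\succ\dots\succ m$, and the other half report the reverse order. For $\MAX\circ\AVG$, each half forms a district. For the other objectives, there is a single district. Choose $o\in A$ uniformly at random, and consider the following positions.
\begin{itemize}
\item The agents of the first half are at $-1$, and those of the second half are at $1$.
\item Alternative $o$ is at $0$, every $j<o$ is at $-2$, and every $j>o$ is at $2$.
\end{itemize}
These positions are consistent with the rankings for every $o$. Alternative $o$ has value $1$ under all four objectives. Every other alternative has value $2$ under $\AVG\circ\AVG$, and value $3$ under the other objectives.

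Fix the random choices of the mechanism. In (i), the shortlist does not depend on $o$, so it contains $o$ with probability at most $k/m$. In (ii), every answer is $1$ or $3$. So the mechanism has at most $2^q$ possible outputs, and it outputs $o$ with probability at most $2^q/m$. Averaging over the random choices, we find that some $o$ gives the claimed expected ratio.
\end{proof}

\section{Extensions and Generalizations}\label{sec:extensions}

\subsection{Mechanisms with Few Value Queries}

The second step of a $k$-shortlist mechanism can be implemented with $k$ value queries per agent. Corollary~\ref{cor:main} and Theorem~\ref{thm:lower-two}(ii) with $n=2$ thus give the following.

\begin{corollary}\label{cor:per-agent}
There is a deterministic mechanism with $k$ value queries per agent and distortion $2+\widetilde O(k^{-1/2})$. No mechanism with $k$ value queries per agent, deterministic or randomized, has distortion below $2-4^k/m$ on all instances with $m$ alternatives.
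\end{corollary}

With randomization, almost none of the agents need to be queried. It suffices to compare the nominees on a sample, as in the sublinear median algorithm of \citet{I99}. By Theorem~\ref{thm:lower-two}(ii), the constant $2$ in the next theorem is optimal, even for large electorates.

\begin{theorem}\label{thm:total}
For every $\eps\in(0,1/2]$, there is a randomized mechanism with distortion at most $2+\eps$ that makes $O(\eps^{-4}\log^7(1/\eps))$ value queries in total.
\end{theorem}

\begin{proof}
It is enough to achieve distortion $2+O(\eps)$. By Theorem~\ref{thm:backing} and Lemma~\ref{lem:reduction}, we can choose a shortlist $W$ of size $k=O(\eps^{-2}\log^6(1/\eps))$ whose best member $j^*$ has cost $C\le(2+\eps)\min_j\cost(j)$. Draw
\[
r=2+\left\lceil18\eps^{-2}\ln(4k/\eps)\right\rceil
\]
independent agents from $\mu$, query their distances to all nominees, and output a nominee that minimizes the sum of the answers. This takes $kr$ queries. If $C=0$, then all agents are located at $j^*$ and the output has cost $0$. So assume that $C>0$.

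Consider a nominee $j$ with $\cost(j)=C+g$, where $g>\eps C$. Let $R=2C+g$ and $x=g/R$, so that $\eps/3\le x<1$. The triangle inequality gives $\delta(j,j^*)\le\cost(j)+\cost(j^*)=R$. Hence, for $i\sim\mu$, the variable $Y=(\delta(i,j)-\delta(i,j^*))/R$ lies in $[-1,1]$ and has mean $x$. By convexity, $\E\,e^{-\theta Y}\le\cosh\theta-x\sinh\theta$, which equals $\sqrt{1-x^2}$ when $\tanh\theta=x$. Nominee $j$ can win only if the $r$ sampled values of $Y$ have a nonpositive sum. By Markov's inequality, this has probability at most $(1-x^2)^{r/2}$. Since $g=2Cx/(1-x)$,
\[
g\cdot\Pr[j\text{ wins}]\le2Cx(1+x)(1-x^2)^{r/2-1}\le4C\,e^{-\eps^2(r/2-1)/9}\le\frac{\eps C}{k}.
\]
There are at most $k$ such nominees, and all others have cost at most $(1+\eps)C$. So the expected cost of the winner is at most $(1+2\eps)C$.
\end{proof}

\subsection{The Other Objectives}

By Theorem~\ref{thm:lower-two}(i), shortlists of bounded size cannot beat $3$ for $\AVG\circ\MAX$, $\MAX\circ\AVG$ or $\MAX\circ\MAX$. We show that they approach $3$. Here the following known result suffices~\citep{JMW20,CLRVW25}. There is a constant $C_0$ such that, for every $k$, every profile has a set $W$ of at most $k$ alternatives for which no $o\notin W$ is preferred to all members of $W$ by more than a $C_0/k$ fraction of the agents. By replicating agents, this extends to our rational weights $\mu$.

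\begin{theorem}\label{thm:other}
For all sufficiently large $k$ and any $F,G\in\{\AVG,\MAX\}$, there is a $k$-shortlist mechanism with distortion $3+O(1/k)$ for $F\circ G$.
\end{theorem}

\begin{proof}
Nominate the set $W$ above, and let $o\notin W$ be optimal for $F\circ G$. The agents who prefer some nominee to $o$ have weight at least $1-C_0/k$. So one of them, say $i$, satisfies
\[
\delta(i,o)\le\frac{\cost(o)}{1-C_0/k}\le\frac{(F\circ G)(o)}{1-C_0/k},
\]
where we used that an average never exceeds a maximum. Let $j\in W$ be such that $j\succ_i o$. Then $\delta(j,o)\le2\delta(i,o)$. Replacing $o$ by $j$ increases the distance of every agent by at most $\delta(j,o)$, and hence
\[
(F\circ G)(j)\le(F\circ G)(o)+\delta(j,o)\le\left(1+\frac{2}{1-C_0/k}\right)(F\circ G)(o).\qedhere
\]
\end{proof}

The set in this proof does not depend on the objective. Its union with the set chosen by {\sc $k$-Max-Backing} is a single shortlist of size at most $2k$ that approaches the optimal guarantee for all four objectives at once.

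\section{Open Problems}\label{sec:open}

We showed that forming a bounded pool of alternatives from rankings costs a factor of $2$ for the average cost, and a factor of $3$ for the objectives that involve a maximum. The logarithmic gap between Corollary~\ref{cor:main} and Theorem~\ref{thm:lower-rate} remains open. Our constants are also far too large to say anything about lists of two or three nominees, and it would be interesting to find the smallest $k$ for which a shortlist beats every lottery.

The $\Omega(k^{-1/2})$ term in our lower bound applies only to deterministic shortlists. Randomized shortlists and adaptive queries may converge to $2$ faster, and the per-agent lower bound in Corollary~\ref{cor:per-agent} uses only two agents. Another direction is to determine the limit for objectives between the average and the maximum, such as $\ell_p$-means. Finally, our results do not determine the optimal distortion of randomized ordinal rules. They do show that its entire excess over $2$ comes from having to hedge among a constant number of nominees without knowing which of them is best.

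\end{document}
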